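\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Dm}{\Delta_m}
\newcommand{\GeV}{\mathrm{GeV}}

\begin{document}

\begin{center}
\LARGE\sf Optimal bounds on the dipole-proton $S$-matrix at all impact parameters from a finite range of momentum transfer
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine what diffractive meson electroproduction, known only for $|t|\le t_{\max}$, implies for the dipole-proton $S$-matrix. For monotonic profiles we find the exact range of allowed values of $S(b)$ at every $b\ge0$, with no extrapolation in $t$. For profiles of arbitrary shape we find the optimal bound on the peak opacity. The meson wave function drops out when one Hamiltonian describes both the photon and the meson. Closed-form bounds applied to H1 data at $Q^2=3.3\,\GeV^2$ place the mean of $S$ over $b<0.3$ fm between 0.44 and 0.86, and its mean over $b<0.56$ fm between 0.78 and 0.86.
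\end{abstract}

\section*{Introduction}

Parton saturation should set in first at the center of the proton. The most direct test is to measure how close the $S$-matrix of a small dipole comes to zero there. This is also where the measurement is hardest, because small impact parameters involve momentum transfers beyond the reach of the data.

Following the proton-proton analysis of Amaldi and Schubert \cite{AS}, Munier, Sta\'sto and Mueller (MSM) \cite{MSM} obtained $S(b)$ as a Fourier transform of the amplitude for $\rho$ electroproduction. They continued the data to large $|t|$ with three trial functions. These agree for $b>0.3$ fm and disagree at smaller $b$, so the central region was left undetermined. The normalization varied by 10--25\% with the meson wave function.

Later studies reached $b=0$ by fitting a parametrized profile \cite{KT,RGSZ,TV}. In imaging studies the error from the unmeasured range is estimated by comparing continuations \cite{EIC}, or by assuming an envelope for the tail \cite{Kelly}. Classical unitarity bounds \cite{Martin} need no continuation, but they relate only a few observables, such as the total cross section and the slope. Moment methods have been applied to the Taylor coefficients of amplitudes and dispersion relations \cite{EFT}. To our knowledge, the exact constraint which a whole interval in $t$ places on the profile has not been given.

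In this paper we obtain that constraint. A profile which does not get darker away from the center is a cumulative probability distribution. We show that the measured amplitude is equivalent to the characteristic function of this distribution on a finite interval. The Chebyshev--Markov--Krein theory of moments \cite{KS} then yields the exact range of $S(b)$ at every $b$. A second transformation gives the optimal bound on the peak opacity with no assumption of monotonicity. The moment theorems are classical; our contribution is the reduction of the unfolding problem to them, and the resulting bounds.

Section~\ref{sec:1} derives the bounds. Section~\ref{sec:2} removes the meson wave function. Section~\ref{sec:3} applies the results to HERA data, including the region $b<0.3$ fm, and Section~\ref{sec:4} is a summary. The longer proofs are in the appendices.

\section{Dipole-proton $S$-matrix from a truncated cross section}
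\label{sec:1}

We work in the framework of MSM: the leading-order dipole picture for $\gamma^*_Lp\to V_Lp$, with a real dipole $S$-matrix lying between 0 and 1. At fixed $x$ and $Q^2$, and with $|t|=\Delta^2$,
\begin{equation}
\frac{d\sigma_L}{dt}=\frac{|\mathcal A|^2}{16\pi},\qquad
\mathcal A=2\int d^2\mathbf b\,e^{i\mathbf b\cdot\mathbf\Delta}\int dz\,d^2\mathbf r\,
\psi_V\psi_{\gamma^*}\,[1-S(z,\mathbf r,\mathbf b)] .
\end{equation}
Here $\mathbf b$ is the center of momentum of the dipole, so that no further phase factor appears \cite{HXY}. Let $N(Q)=\int dz\,d^2\mathbf r\,\psi_V\psi_{\gamma^*}$ and $p=\psi_V\psi_{\gamma^*}/N$. This is a probability density (Section~\ref{sec:2}). We write $S(b)=\langle S\rangle_p$ and $T(b)=1-S(b)$. Then
\begin{equation}
a(\Delta)\equiv\frac{\mathcal A}{N}=4\pi\int_0^\infty b\,db\,J_0(b\Delta)\,T(b).
\label{eq:a}
\end{equation}
The function $a$ is continuous, and $a(0)$ is the mean dipole cross section, which is finite. As long as the cross section has no zero, the data give $a=\sqrt{16\pi\,d\sigma_L/dt}/N$ in the window $0\le\Delta\le\Dm=\sqrt{t_{\max}}$.

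Changing $S$ at will on a thin ring of area $\epsilon$ changes $a$ by at most $2\epsilon$. A pointwise statement therefore requires some hypothesis on the shape. We call a profile \emph{admissible} if it reproduces $a$ in the window, lies in $[0,1]$, and is non-decreasing in $b$. At a jump, $S(b)$ may take any value between its one-sided limits, with $S(0^-)=0$.

\subsection{The profile as a probability distribution}

Define the Abel transform
\begin{equation}
\varphi(\alpha)=\frac{\alpha}{4\pi}\int_0^\alpha\frac{\Delta\,a(\Delta)\,d\Delta}{\sqrt{\alpha^2-\Delta^2}}
=\frac{\alpha^2}{4\pi}\int_0^1dv\;a\big(\alpha\sqrt{1-v^2}\big).
\label{eq:phi}
\end{equation}
For $\alpha\le\Dm$ it involves measured values only. Conversely, by Abel inversion, $\varphi$ on $[0,\Dm]$ determines $a$ there. No information is lost.

Insert Eq.~(\ref{eq:a}) and use Sonine's integral $\int_0^\alpha\Delta J_0(b\Delta)(\alpha^2-\Delta^2)^{-1/2}d\Delta=\sin(\alpha b)/b$. The integrals converge absolutely, and
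\begin{equation}
\varphi(\alpha)=\alpha\int_0^\infty db\,T(b)\sin\alpha b .
\label{eq:sine}
\end{equation}
For an admissible profile, $dS$ is a probability measure on $[0,\infty)$, with an atom $S(0^+)$ at the origin. Substituting $T(b)=\int_{R>b}dS(R)$ in Eqs.~(\ref{eq:sine}) and (\ref{eq:a}) gives
\begin{equation}
\int dS(R)\cos\alpha R=1-\varphi(\alpha)\equiv\chi(\alpha),
\qquad \int dS(R)\,R^2=\frac{a(0)}{2\pi}.
\label{eq:char}
\end{equation}
Thus the admissible profiles are exactly the distribution functions on $[0,\infty)$ which have a finite second moment and whose cosine transform equals $\chi$ on $[0,\Dm]$.

\subsection{Exact range of $S(b)$}

Fix $b\ge0$. Choose an integer $n\ge1$ such that $\delta=\Dm/n$ satisfies $\delta b<\pi$. Consider the positive measures $\mu$ on $[0,\pi/\delta]$ with
\begin{equation}
\int d\mu(R)\cos(k\delta R)=\chi(k\delta),\qquad k=0,\dots,n.
\label{eq:mom}
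\end{equation}
Let $L_n$ be the minimum of $\mu([0,b))$ over these measures, and $U_n$ the maximum of $\mu([0,b])$. For $j,k=0,\dots,n$ set
\begin{equation}
C_{jk}=\chi(|j-k|\delta),\quad c_j=\cos[(j-\tfrac n2)\delta b],\quad s_j=\sin[(j-\tfrac n2)\delta b].
\end{equation}

\paragraph{Result 1.}
{\it Suppose that an admissible profile exists.

(i) Every admissible profile satisfies
\begin{equation}
L_n-\frac{a(0)}{2\pi\,(2\pi/\delta-b)^2}\;\le\;S(b)\;\le\;U_n .
\label{eq:band}
\end{equation}

(ii) The limits $S_-(b)=\lim L_n$ and $S_+(b)=\lim U_n$ exist, and there is an admissible profile which jumps from $S_-(b)$ to $S_+(b)$ at $b$. The set of allowed values of $S(b)$ is therefore exactly $[S_-(b),S_+(b)]$.

(iii) If the matrix $C$ is invertible, then
\begin{equation}
U_n-L_n=\frac{1}{\max\big(c^{\sf T}C^{-1}c,\;s^{\sf T}C^{-1}s\big)} .
\label{eq:width}
\end{equation}}

The proof is in Appendix~\ref{app:A}, which also constructs $L_n$ and $U_n$ from the zeros of one polynomial. At the center $L_n=0$, $c_j=1$ and $s_j=0$, so that
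\begin{equation}
S(0)\le\Big[\sum_{j,k}(C^{-1})_{jk}\Big]^{-1}.
\label{eq:center}
\end{equation}
This bound becomes optimal as $n\to\infty$. There is no useful lower bound on $S(0)$, because a sufficiently small black core is invisible at any finite precision.

If $a$ is known only within an error band, the exact range is the union of the intervals $[S_-,S_+]$ over the amplitudes in the band which have an admissible profile. The matrix $C$ becomes ill conditioned at large $n$, so it is useful also to have bounds which do not amplify errors.

\subsection{Bounds in closed form}

Let $\overline T(b)=1-\overline S(b)$ be the mean of $T$ over the disc of radius $b$. Define
\begin{equation}
\varphi_m=\varphi(\Dm),\qquad
\Phi=\frac{2}{\Dm}\int_0^{\Dm}d\alpha\Big(1-\frac{\alpha}{\Dm}\Big)\varphi(\alpha).
\end{equation}

\paragraph{Result 2.}
{\it Every admissible profile satisfies
\begin{equation}
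\frac{\varphi_m}{2}\;\le\;\overline T(b)\;\le\;\Phi+\frac{2\varphi_m}{t_{\max}\,b^2}.
\label{eq:disc}
\end{equation}
The left inequality holds for $b\le2/\Dm$, and the right one for all $b>0$.}

\medskip
To prove this, note that $\overline T(b)=\int dS(R)\min(R^2/b^2,1)$. Let
\begin{equation}
K(R)=\frac{\sin^2(\Dm R/2)}{(\Dm R/2)^2}=\frac2{\Dm}\int_0^{\Dm}d\alpha\Big(1-\frac\alpha{\Dm}\Big)\cos\alpha R .
\end{equation}
We have
\begin{equation}
\sin^2\frac{\Dm R}{2}\;\le\;\min\Big(\frac{R^2}{b^2},1\Big)\;\le\;1-K(R)+\frac{R^2}{b^2}K(R).
\label{eq:pointwise}
\end{equation}
The left inequality follows from $\sin^2x\le\min(x^2,1)$ when $b\le2/\Dm$. In the right one, the difference between the two sides is $(1-R^2/b^2)(1-K)\ge0$ for $R\le b$, and $(R^2/b^2-1)K\ge0$ for $R\ge b$. By Eq.~(\ref{eq:char}), $\int dS\sin^2(\Dm R/2)=\varphi_m/2$ and $\int dS\,(1-K)=\Phi$. Integrating Eq.~(\ref{eq:pointwise}) against $dS$ gives Eq.~(\ref{eq:disc}). As $b\to0$, its left half reduces to Eq.~(\ref{eq:center}) with $n=1$.

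Exchanging the integrations in $\Phi$ gives
\begin{equation}
\Phi=\frac{t_{\max}}{4\pi}\int_0^1dv\;v\,[v-(1-v^2)\,\mathrm{artanh}\,v]\;a\big(\Dm\sqrt{1-v^2}\big).
\label{eq:Phi}
\end{equation}
The weights in Eqs.~(\ref{eq:phi}) and (\ref{eq:Phi}) are positive. A relative error of at most $\eta$ on the amplitude, with any $t$ dependence, thus moves each bound by at most the fraction $\eta$. Similarly, if $S$ is complex and $\mathrm{Re}\,S$ is monotonic, the upper bound computed from $|a|$ holds for $\mathrm{Re}\,\overline T$ whatever the phase. The lower bound is multiplied by $\cos\theta$ if the phase of $a$ stays within $\pm\theta$.

There is also a closed formula at each point $b>0$. The inequality of Prawitz \cite{Prawitz} bounds the probability of $[-b,b]$ for any symmetric distribution in terms of its characteristic function on a finite interval. By Eq.~(\ref{eq:char}) it applies to the symmetrized $dS$, and reads
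\begin{equation}
\Big|S(b)-\frac2\pi\int_0^{\Dm}\!\frac{d\alpha}{\alpha}\,\omega\Big(\frac\alpha\Dm\Big)\chi(\alpha)\sin\alpha b\Big|
\le\frac2\Dm\int_0^{\Dm}\!d\alpha\Big(1-\frac\alpha\Dm\Big)\chi(\alpha)\cos\alpha b ,
\end{equation}
where $\omega(u)=\pi u(1-u)\cot\pi u+u$. Both the estimate and its error come from the measured window. The error equals $\frac12\int dS(R)[K(b-R)+K(b+R)]$. By dominated convergence it vanishes as $t_{\max}\to\infty$ wherever the true profile is continuous, and so does the width of the band in Result~1.

\subsection{Profiles of arbitrary shape}

Without monotonicity one can still ask how dark the proton must be somewhere. Assume that $a$ is continuously differentiable in the window. For $M>0$ define
\begin{equation}
h(\alpha)=\frac{2\varphi(\alpha)}{\alpha},\qquad
E_M=\sum_{k\ge1}\frac{h^{*k}}{k!\,M^k},
\label{eq:E}
\end{equation}
where the powers refer to the convolution $(f*g)(\alpha)=\int_0^\alpha f(\beta)g(\alpha-\beta)d\beta$. On $[0,\Dm]$ this again uses measured values only.

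\paragraph{Result 3.}
{\it There is an integrable radial profile with $0\le T(b)\le M$ which reproduces $a$ in the window if and only if the kernel $E_M'(|\alpha-\beta|)$ is positive semidefinite on $0\le\alpha,\beta\le\Dm$.}

\medskip
The proof is in Appendix~\ref{app:B}. The infimum of the values of $M$ which pass this test is the best possible lower bound on the peak of $1-S$. For example, if $a=a(0)(1-B\Delta^2/2+\dots)$, the condition $E_M'(\alpha)\le E_M'(0)$ at order $\alpha^2$ gives $M\ge a(0)/8\pi B$. This is the classical bound relating the slope to the total cross section \cite{Martin}. Since Result~3 is also sufficient, it implies every other constraint on $a$ in the window that follows from $0\le T\le M$.

\section{Removing the meson wave function}
\label{sec:2}

\subsection{The overlap integral}

MSM combine a free photon wave function with a confined meson wave function, and their $N(Q)$ depends on the latter. We use instead the same valence light-front Hamiltonian for both,
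\begin{equation}
H=H_0+U,\qquad H_0=\frac{-\nabla_r^2+m_q^2}{z(1-z)},\qquad H\psi_V=m_V^2\psi_V .
\end{equation}
We assume that $e^{-\tau H}$ has a non-negative kernel and that $\psi_V\ge0$ is the ground state. By the Trotter formula, the first property holds for any real local potential bounded below, combined with a second-order longitudinal confining operator such as that of Ref.~\cite{LF}.

The longitudinal current creates the pair at $\mathbf r=0$, with a vertex independent of $z$. With the two helicity states combined into one,
\begin{equation}
\psi_{\gamma^*}=c_\gamma Q\,(Q^2+H)^{-1}\delta^2(\mathbf r),\qquad
c_\gamma\int_0^1dz\,\psi_V(z,0)=ef_V .
\end{equation}
Here $c_\gamma=e\hat e_V\sqrt{2N_c/\pi}$, $\hat e_V$ is the effective quark charge and $f_V$ is the decay constant. For $U=0$ the first equation gives the usual $c_\gamma Qz(1-z)K_0(\varepsilon r)/2\pi$, with $\varepsilon^2=z(1-z)Q^2+m_q^2$.

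Since $(Q^2+H)^{-1}=\int_0^\infty d\tau\,e^{-\tau(Q^2+H)}$, we have $\psi_{\gamma^*}\ge0$. Hence $p$ is a probability density. Letting $e^{-\tau H}$ act on $\psi_V$ in the overlap gives
\begin{equation}
N(Q)=\frac{ef_V\,Q}{Q^2+m_V^2},\qquad (ef_V)^2=\frac{3m_V\Gamma(V\to e^+e^-)}{\alpha_{\rm em}},
\label{eq:N}
\end{equation}
for every such $U$. This is the familiar pole of generalized vector dominance \cite{GVD}. Here it only normalizes the average, and no off-diagonal transition is dropped from the amplitude. If the free photon wave function is preferred, Section~\ref{sec:1} still applies with the corresponding $N$, and Eq.~(\ref{eq:disc}) scales as $1/N$.

\subsection{Dipole sizes}

The sizes which enter the average can be bounded as well. Let $\zeta=\sqrt{z(1-z)}\,r$. Suppose that $H$ separates into a longitudinal part and $-\nabla_\zeta^2+U_\perp(\zeta)$, as in Ref.~\cite{LF}. For any continuous, non-decreasing confining $U_\perp$, Appendix~\ref{app:C} shows that
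\begin{equation}
\mathrm{Prob}_p(\zeta>\zeta_0)\le\lambda\zeta_0K_1(\lambda\zeta_0),\qquad \lambda^2=Q^2+m_V^2 .
\label{eq:size}
\end{equation}
In particular $\langle z(1-z)r^2\rangle_p\le4/(Q^2+m_V^2)$. The usual estimate $r\propto(Q^2+m_V^2)^{-1/2}$ \cite{MSM,NNZ} thus has an exact one-sided counterpart. We do not replace the average by the value at one dipole size.

\section{Application to HERA data}
\label{sec:3}

\subsection{The central region}

We use the H1 data on elastic $\rho$ production \cite{H1}, for which $x$ is of order $10^{-3}$ and $t_{\max}=0.5\,\GeV^2$. The longitudinal fraction $f_L$ is interpolated from the H1 values of $\sigma_L$ and $\sigma_T$, and is taken to be independent of $t$. With $m_\rho=0.775$ GeV and $\Gamma_{ee}=7.04$ keV, Eq.~(\ref{eq:N}) gives $ef_\rho=0.04736$ GeV.

We assume that the amplitude is smooth within each bin and evaluate the integrals with the tabulated bin values. For an exponential cone of slope $8\,\GeV^{-2}$, which is close to the data, this changes $\varphi_m$ and $\Phi$ by less than 2\%. Thus
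\begin{equation}
\varphi_m=\kappa\sum_iw_i\sqrt{(d\sigma/dt)_i},\quad
\Phi=\kappa\sum_iw_i'\sqrt{(d\sigma/dt)_i},\quad
\kappa=\frac{t_{\max}}{N}\sqrt{\frac{f_L}{\pi}} .
\end{equation}
The weights $w_i$ and $w_i'$ are the drops across bin $i$ of $v=\sqrt{1-|t|/t_{\max}}$ and of $\frac5{12}v^3-\frac14v+\frac14(1-v^2)^2\,\mathrm{artanh}\,v$, respectively. Table~\ref{tab:in} lists the input, so that the sums can be checked by hand, using $1\,\GeV^{-2}=3.894\times10^5$ nb. Table~\ref{tab:out} gives the bounds for $b=0.3$ fm and for $b=2/\Dm\simeq0.56$ fm.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|c|c|}
\hline
$|t|$ [GeV$^2$] & $w_i$ & $w_i'$ & $Q^2=3.3$ & $Q^2=6.6$ & $Q^2=11.5$\\
\hline\hline
0--0.05 & 0.0513 & 0.0435 & 2156 & 604 & 181\\
0.05--0.10 & 0.0543 & 0.0342 & 1379 & 392 & 123\\
0.10--0.15 & 0.0578 & 0.0269 & 858 & 214 & 89.8\\
0.15--0.20 & 0.0621 & 0.0208 & 665 & 198 & 61.4\\
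0.20--0.30 & 0.1421 & 0.0269 & 346 & 99.1 & 44.0\\
0.30--0.40 & 0.1852 & 0.0119 & 234 & 50.0 & 22.0\\
0.40--0.50 & 0.4472 & 0.0025 & 61.2 & 31.5 & 8.58\\
\hline
\end{tabular}
\caption{\em Weights, and H1 values of $d\sigma/dt$ in nb/GeV$^2$ ($Q^2$ in GeV$^2$).}
\label{tab:in}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c||c|c|}
\hline
$Q^2$ & $f_L$ & $N$ & $\varphi_m$ & $\Phi$ & $\overline S(0.3\,\mathrm{fm})$ & $\overline S(0.56\,\mathrm{fm})$\\
\hline\hline
3.3 & 0.64 & 0.02205 & 0.273 & 0.087 & 0.44--0.86 & 0.78--0.86\\
6.6 & 0.76 & 0.01690 & 0.217 & 0.065 & 0.56--0.89 & 0.83--0.89\\
11.5 & 0.83 & 0.01327 & 0.169 & 0.050 & 0.66--0.92 & 0.87--0.92\\
\hline
\end{tabular}
\caption{\em Bounds (\ref{eq:disc}) on the disc-averaged $S$-matrix, for the central values of the data. The upper end of each interval also bounds $S(0)$.}
\label{tab:out}
\end{table}

The statistical errors on $\varphi_m$ are 1.4\%, 2.8\% and 5.0\%. The systematic errors, taken as fully correlated and with the larger of the two quoted values, are 8\%, 6\% and 7\%. The errors on $\Phi$ are smaller. Including the normalization and $f_L$, each bound on $1-\overline S$ has a relative uncertainty of about 10\%. There is no extrapolation error to add.

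\subsection{How much room remains}

These intervals are wider than the spread among a few trial continuations, because they cover every admissible continuation. An example shows that sizable freedom is really present.

Take $a=a(0)e^{-y}$, with $y=B\Delta^2/2$ and $B=8\,\GeV^{-2}$. The H1 window is then $y\le2$. The exponential continuation gives $T=T_0e^{-b^2/2B}$, with $T_0=a(0)/4\pi B$. Equation~(\ref{eq:disc}) guarantees
\begin{equation}
T(0)\ge2T_0\int_0^1dv\,e^{-2(1-v^2)}=0.64\,T_0 ,
\end{equation}
compared with $0.5\,T_0$ from the classical slope bound.

In the variable $u=R^2/2B$, the Gaussian profile has $dS=T_0e^{-u}du$ for $u>0$, and
\begin{equation}
a=a(0)\int_0^\infty du\,u\,e^{-u}j(yu),\qquad j(x)=J_1(2\sqrt x)/\sqrt x .
\end{equation}
Replace $e^{-u}du$ by its Gauss--Radau rule, which has weight $1/(k+1)$ at the origin and $k$ positive nodes. This gives a monotonic profile with $k$ steps and $T(0)=kT_0/(k+1)$. Its amplitude is the $k$-point Gauss rule for the weight $ue^{-u}$. Since $|j^{(m)}|\le1/(m+1)!$, the Gauss remainder formula gives
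\begin{equation}
|\delta a|\le a(0)\,y^{2k}\,\frac{k!\,(k+1)!}{(2k)!\,(2k+1)!}.
\end{equation}
For $k=3$ this is $a(0)y^6/25200$, which is below 2\% of $a$ throughout the window. Even with an amplitude measured to 2\%, no argument under our hypotheses can raise the factor 0.64 above 0.75.

The same profile drops from $0.75\,T_0$ to $0.12\,T_0$ at its first node, $u=0.936$ or $b=0.76$ fm. The close agreement of different continuations at $b>0.3$ fm therefore reflects their smoothness as well as the data.

\subsection{Consequences for saturation}

Suppose that $T$ reaches a value $T_s>\Phi$ at radius $b_s$. Then $\overline T(b_s)\ge T_s$, and Eq.~(\ref{eq:disc}) gives
\begin{equation}
b_s^2\le\frac{2\varphi_m}{t_{\max}(T_s-\Phi)} .
\end{equation}
For the common saturation criterion $T_s=1-e^{-1/2}$, the limits are 0.37, 0.32 and 0.28 fm at the three values of $Q^2$. For a black core, $T_s=1$, they are 0.22, 0.19 and 0.17 fm.

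The probability of an inelastic interaction is $P=\langle1-S^2\rangle$. MSM use $1-\langle S\rangle^2$ as a lower bound on $P$, but by Jensen's inequality it is an upper bound. A lower bound follows from $S^2\le S$. Averaging over dipole configurations and over the disc,
\begin{equation}
\overline T\le\overline P\le\overline T\,(2-\overline T).
\end{equation}
At $Q^2=3.3\,\GeV^2$ this gives $0.14\le\overline P\le0.81$ within 0.3 fm, and $0.14\le\overline P\le0.40$ within 0.56 fm.

\section{Summary}
\label{sec:4}

We have shown that a diffractive amplitude on a finite range of $t$ is equivalent to a segment of the characteristic function of $dS(b)$. This gives the exact range of a monotonic $S(b)$ at every impact parameter. For profiles of arbitrary shape we have found a necessary and sufficient condition on the peak opacity. With a common Hamiltonian for the photon and the meson, the only meson parameters needed are the mass and the leptonic width.

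For HERA we have obtained two-sided bounds on the mean $S$-matrix in the region $b<0.3$ fm, and upper limits on the size of a saturated core. These numbers rest on the leading-order dipole picture without skewness corrections, and on monotonicity. They come from the closed-form inequalities; we have not evaluated the optimal band on the data.

\begin{thebibliography}{99}

\bibitem{AS} U. Amaldi, K.R. Schubert, {\it Nucl. Phys.} {\bf B166} (1980) 301.

\bibitem{MSM} S. Munier, A.M. Sta\'sto, A.H. Mueller, {\it Nucl. Phys.} {\bf B603} (2001) 427; see also S. Munier, hep-ph/0206117.

\bibitem{KT} H. Kowalski, D. Teaney, {\it Phys. Rev.} {\bf D68} (2003) 114005; H. Kowalski, L. Motyka, G. Watt, {\it Phys. Rev.} {\bf D74} (2006) 074016.

\bibitem{RGSZ} T. Rogers, V. Guzey, M. Strikman, X. Zu, {\it Phys. Rev.} {\bf D69} (2004) 074011.

\bibitem{TV} T. Toll, N. Vasim, arXiv:2607.14955.

\bibitem{EIC} D. Boer et al., arXiv:1108.1713, Sec.~3.6.4; E.C. Aschenauer, S. Fazio, K. Kumeri\v{c}ki, D. M\"uller, arXiv:1304.0077.

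\bibitem{Kelly} J.J. Kelly, {\it Phys. Rev.} {\bf C66} (2002) 065203.

\bibitem{Martin} A. Martin, {\it Phys. Rev.} {\bf 129} (1963) 1432; S.W. MacDowell, A. Martin, {\it Phys. Rev.} {\bf 135} (1964) B960; V. Singh, S.M. Roy, {\it Phys. Rev.} {\bf D1} (1970) 2638.

\bibitem{EFT} L.-Y. Chiang, Y.-t. Huang, L. Rodina, H.-C. Weng, arXiv:2204.07140; E. Pajer, B. Salehian, arXiv:2611.38176.

\bibitem{KS} S. Karlin, W.J. Studden, {\it Tchebycheff Systems}, Interscience, 1966, Chs.~II--IV; M.G. Krein, A.A. Nudel'man, {\it The Markov Moment Problem and Extremal Problems}, AMS, 1977.

\bibitem{HXY} Y. Hatta, B.-W. Xiao, F. Yuan, {\it Phys. Rev.} {\bf D95} (2017) 114026.

\bibitem{Prawitz} H. Prawitz, {\it Skand. Aktuarietidskr.} (1972) 138; J.D. Vaaler, {\it Bull. Amer. Math. Soc.} {\bf 12} (1985) 183.

\bibitem{LF} Y. Li, P. Maris, X. Zhao, J.P. Vary, {\it Phys. Lett.} {\bf B758} (2016) 118 (the kinetic and confining terms).

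\bibitem{GVD} V.N. Gribov, {\it Sov. Phys. JETP} {\bf 30} (1970) 709; T.H. Bauer, R.D. Spital, D.R. Yennie, F.M. Pipkin, {\it Rev. Mod. Phys.} {\bf 50} (1978) 261.

\bibitem{NNZ} J. Nemchik, N.N. Nikolaev, B.G. Zakharov, {\it Phys. Lett.} {\bf B341} (1994) 228.

\bibitem{H1} H1 collaboration, {\it JHEP} {\bf 05} (2010) 032; DESY 09-093, data tables 19 and 26.

\bibitem{AD} N. Aronszajn, W.F. Donoghue, {\it J. Analyse Math.} {\bf 5} (1956) 321.

\bibitem{Krein} M.G. Krein, {\it Dokl. Akad. Nauk SSSR} {\bf 26} (1940) 17.

\bibitem{Simon} B. Simon, {\it Ann. Math.} {\bf 150} (1999) 1029.

\end{thebibliography}

\appendix

\section{Proof of the exact range}
\label{app:A}

Conditions (\ref{eq:mom}) fix the moments of orders $0,\dots,n$ of the variable $1-\cos\delta R$, which increases on $[0,\pi/\delta]$. We use the Chebyshev--Markov--Stieltjes theorem \cite{KS}. If this moment problem has a solution, it has a solution $\mu_n$ such that every solution $\mu$ satisfies
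\begin{equation}
\mu_n([0,b))\le\mu([0,b))\le\mu([0,b])\le\mu_n([0,b]).
\label{eq:cms}
\end{equation}
For $b>0$ and moments interior to the moment space, $\mu_n$ is the canonical representation containing $b$. For moments on the boundary the solution is unique. For $b=0$, $\mu_n$ is a solution with maximal mass at the origin, which exists by compactness. The outer members of Eq.~(\ref{eq:cms}) are $L_n$ and $U_n$, and $U_n-L_n$ is the largest mass that a solution can place at $b$.

\paragraph{Part (i).} Let $S$ be admissible. Map $R$ to its distance from the nearest multiple of $2\pi/\delta$. This preserves each $\cos k\delta R$, so the image $\mu$ of $dS$ solves Eq.~(\ref{eq:mom}). Hence $S(b^+)\le\mu([0,b])\le U_n$. A point mapped into $[0,b)$ has either $R<b$ or $R>2\pi/\delta-b$. By Chebyshev's inequality and Eq.~(\ref{eq:char}),
\begin{equation}
L_n\le\mu([0,b))\le S(b^-)+\frac{a(0)}{2\pi(2\pi/\delta-b)^2}.
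\end{equation}

\paragraph{Part (ii).} Equation~(\ref{eq:char}) gives $\varphi(\delta)\le\delta^2a(0)/4\pi$. Since $1-\cos x\ge2x^2/\pi^2$ on $[0,\pi]$,
\begin{equation}
\int R^2d\mu_n\le\frac{\pi^2\varphi(\delta)}{2\delta^2}\le\frac{\pi a(0)}8 .
\end{equation}
The $\mu_n$ are therefore tight, and their cosine transforms have a common Lipschitz constant. Every subsequence has a further subsequence converging weakly to a probability measure $dS_*$ with finite second moment. The transform of $\mu_n$ equals $\chi$ on a grid of spacing $\Dm/n$, so that of $dS_*$ equals $\chi$ on all of $[0,\Dm]$. Thus $S_*$ is admissible.

The set $[0,b)$ is open in $[0,\infty)$ and $[0,b]$ is closed. Weak convergence and part (i) give, along this subsequence and for any admissible $S$,
\begin{align}
S_*(b^-)&\le\liminf L_n\le\limsup L_n\le S(b^-),\\
S(b^+)&\le\liminf U_n\le\limsup U_n\le S_*(b^+).
\end{align}
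So $S_*$ minimizes $S(b^-)$ and maximizes $S(b^+)$. Taking $S=S_*$ shows that $L_n$ and $U_n$ tend to these extrema. The extrema do not depend on the subsequence, so the full sequences converge.

\paragraph{Part (iii).} By the Carath\'eodory--Toeplitz theorem, real numbers $\gamma_0,\dots,\gamma_n$ are the cosine moments of a positive measure on $[0,\pi]$ if and only if the matrix $(\gamma_{|j-k|})$ is positive semidefinite. A solution of Eq.~(\ref{eq:mom}) with mass at least $m$ at $b$ therefore exists if and only if
\begin{equation}
C-m\,(cc^{\sf T}+ss^{\sf T})\succeq0 .
\end{equation}
The matrix $C$ commutes with the reflection $j\to n-j$, under which $c$ is even and $s$ is odd. Hence $C^{-1/2}c$ and $C^{-1/2}s$ are orthogonal. The condition becomes $m\Lambda\le1$, with $\Lambda=\max(c^{\sf T}C^{-1}c,\,s^{\sf T}C^{-1}s)$. This proves Eq.~(\ref{eq:width}).

\paragraph{Construction of $\mu_n$.} If $\Lambda=c^{\sf T}C^{-1}c$, put
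\begin{equation}
f(R)=\sum_j(C^{-1}c)_j\cos[(j-\tfrac n2)\delta R];
\end{equation}
otherwise use $s$ and sines. Then $f(b)=\Lambda$ and $\int f^2d\mu_n=\Lambda$. The atom of mass $1/\Lambda$ at $b$ exhausts this integral, so the rest of $\mu_n$ lies on the zeros of $f$. There are at most $n$ of these, because $f^2$ is a polynomial of degree at most $n$ in $\cos\delta R$. The linear equations (\ref{eq:mom}) then fix the weights uniquely, and $L_n$ is the total weight below $b$.

\section{Proof of the criterion for arbitrary shapes}
\label{app:B}

We use two classical results. The first is the exponential representation \cite{KS,AD}. The relation
\begin{equation}
\exp\int_0^\infty\frac{\xi(u)\,du}{u+w}=1+\int_{[0,\infty)}\frac{d\nu(u)}{u+w},\qquad w>0,
\label{eq:exp}
\end{equation}
is a bijection between integrable functions $\xi$ with $0\le\xi\le1$ and finite positive measures $\nu$. The second is Krein's extension theorem \cite{Krein}. If $F$ is continuous on $[-\Dm,\Dm]$ and $F(\alpha-\beta)$ is a positive semidefinite kernel on $[0,\Dm]$, then $F$ is the restriction of the Fourier transform of a finite positive measure. Working with inverse Laplace transforms on a finite interval is a device borrowed from inverse spectral theory \cite{Simon}.

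Let $T$ be integrable over the plane, with $0\le T\le M$. By Eq.~(\ref{eq:sine}), $h(\alpha)=2\int db\,T(b)\sin\alpha b$ for all $\alpha\ge0$, and $|h|\le\alpha\,a(0)/2\pi$. For $q>0$,
\begin{equation}
\frac1M\int_0^\infty d\alpha\,e^{-q\alpha}h(\alpha)=\int_0^\infty\frac{\xi(u)\,du}{u+q^2},
\qquad\xi(u)=\frac{T(\sqrt u)}{M}.
\end{equation}
The bound on $h$ allows the series (\ref{eq:E}) to be transformed term by term. By Eq.~(\ref{eq:exp}), the Laplace transform of $E_M$ is $\int d\nu(u)/(u+q^2)$. Hence
\begin{equation}
E_M(\alpha)=\int d\nu(u)\,\frac{\sin\alpha\sqrt u}{\sqrt u},\qquad
E_M'(\alpha)=\int d\nu(u)\cos\alpha\sqrt u .
\label{eq:Enu}
\end{equation}
The second formula shows that the kernel is positive semidefinite.

Conversely, suppose that the kernel built from the data is positive semidefinite. It is continuous, because $h$ is continuously differentiable and $h(0)=0$. Krein's theorem and $E_M(0)=0$ give Eq.~(\ref{eq:Enu}) on $[0,\Dm]$ for some finite $\nu\ge0$. Take $\xi$ from Eq.~(\ref{eq:exp}) and set $T(b)=M\xi(b^2)$. By the first part of the proof, this profile has the same $E_M$ as the data on $[0,\Dm]$. Equation~(\ref{eq:E}) is inverted by
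\begin{equation}
h=M\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\,E_M^{*k}.
\end{equation}
This series uses only values in the window. It converges there, since $|E_M^{*k}|\le\|E_M\|_\infty^k\Dm^{k-1}/(k-1)!$. The profile therefore has the same $h$ as the data in the window, and hence the same $a$.

\section{Bound on the dipole sizes}
\label{app:C}

Let $g(\zeta)>0$ be the ground state of $-\nabla_\zeta^2+U_\perp$, with eigenvalue $\epsilon_0$. The function $(\zeta g')'=\zeta(U_\perp-\epsilon_0)g$ changes sign once, from negative to positive, and $\zeta g'$ vanishes at zero and at infinity. Hence $g'\le0$.

Integrating $p$ over $z$ at fixed $\zeta$ projects the photon on the longitudinal ground state. The probability density in the $\zeta$ plane is then
\begin{equation}
\varrho(\zeta)=\frac{\lambda^2g(\zeta)G(\zeta)}{g(0)},\qquad
G=(\lambda^2-\nabla_\zeta^2+U_\perp-\epsilon_0)^{-1}\delta^2\ge0 .
\end{equation}
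Let $W(\zeta)=2\pi\int_\zeta^\infty\zeta'\varrho(\zeta')\,d\zeta'$. For $\zeta>0$ the equations for $g$ and $G$ give $[\zeta(gG'-Gg')]'=\lambda^2\zeta gG$. Integrating to infinity, we find $\zeta(gG'-Gg')=-g(0)W/2\pi$. Therefore
\begin{equation}
\varrho'=-\frac{\lambda^2W}{2\pi\zeta}+\frac{2\lambda^2Gg'}{g(0)}\le-\frac{\lambda^2W}{2\pi\zeta},
\qquad\text{that is,}\qquad W''-\frac{W'}{\zeta}\ge\lambda^2W .
\end{equation}
The function $W_0=\lambda\zeta K_1(\lambda\zeta)$ satisfies the corresponding equality. The difference $D=W-W_0$ vanishes at zero and at infinity. At a positive maximum we would have $D'=0$ and $D''\ge\lambda^2D>0$, which is impossible. So $W\le W_0$, which is Eq.~(\ref{eq:size}). Finally, $\langle\zeta^2\rangle_p=2\int_0^\infty\zeta W\,d\zeta\le4/\lambda^2$.

\end{document}
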